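\documentclass[10pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\title{Modular forms modulo $2$:\\ the parity of $p(n)$ in Ramanujan's progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract.}
Let $p(n)$ be the partition function and let $\ell\geq5$ be a prime. The progression $24n\equiv1\pmod\ell$, on which Ramanujan's congruences lie, is known to contain an odd value of $p(n)$ among its first $\ell^2/24$ terms. We prove that, for almost all $\ell$, both parities already occur among the first $\ell^{1/2}(\log\ell)^3$ terms.

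More precisely, for $\ell^{1/2}(\log\ell)^3\leq H\leq\ell^{2/3}$ and almost all $\ell$, each parity occurs $\gg H^2/(\ell\log\ell)$ times among the first $H$ terms. The same holds for the coefficients of the modular invariant $j$.
\end{small}

\section{Introduction}

Let
\[
\sum_{n\geq0}p(n)q^n=\prod_{n\geq1}(1-q^n)^{-1}
\]
be the generating series of partitions. Parkin and Shanks \cite{PS} conjectured that $p(n)$ is odd for half of the integers $n$. The lower bounds of \cite{NRS,BN,BGS,OS} for the number of $n\leq X$ with $p(n)$ of given parity have the form $X^{1/2+o(1)}$; those of \cite{BN} rest on the theory of Hecke operators modulo $2$ of Nicolas and Serre \cite{NS,Ni}. Wang \cite{Wa} has recently obtained $X^{3/4}/(\log X\log\log X)$.

Let $\ell\geq5$ be a prime. The operator $T_\ell$ singles out the indices $n$ such that
\begin{equation}\label{prog}
24n-1=\ell u,\qquad u\geq1.
\end{equation}
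Both parities occur in this progression, by a theorem of Radu \cite{Ra}. We ask how soon they occur, and how often. Griffin and Ono \cite{GO} found an odd value among the first $(\ell^2-1)/24$ terms. Wang's congruences involve values of $u$ as large as $\ell$. Charlton, Mauth and Medvedovsky \cite{CMM} ask how the parity of the very first term varies with $\ell$.

Let $A_0(\ell,H)$ and $A_1(\ell,H)$ be the numbers of solutions of \eqref{prog} with $u\leq H$ for which $p(n)$ is even and odd respectively. We prove (Theorem \ref{main}) that, for $L^{1/2}\leq H\leq L^{2/3}$,
\begin{equation}\label{result}
\min\bigl(A_0(\ell,H),A_1(\ell,H)\bigr)\gg\frac{H^2}{L\log L}
\end{equation}
for all primes $\ell\in(L,2L]$, with $O(L^{3/2}H^{-1}\log L)$ exceptions. Thus, for almost all $\ell$, both parities are reached with $u\leq\ell^{1/2+o(1)}$. It also follows that each parity is taken infinitely often with $24n-1$ having a prime factor larger than $n^\gamma$, for any fixed $\gamma<2/3$. The conjecture of Parkin and Shanks and the question of \cite{CMM} remain open.

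The difficulty is that $T_\ell$ creates a pole whose order is proportional to $\ell$. As in \cite{BGS,Wa}, we multiply by a theta series, so that the polar part has only about $\sqrt\ell$ terms. We then keep only the exponents divisible by a power of $2$ slightly larger than $\sqrt\ell$. This operation preserves modularity (cf.\ \cite{Se}) and destroys the polar part. The main point is to show that something nonzero remains. We arrange this in an auxiliary level $d^2$, by letting one polar term survive and pairing it with an Eisenstein series (\S\ref{secZ}). The count in \eqref{result} then comes from a lower bound for the number of small exponents of a polynomial in $\D$ (\S\ref{sectower}).

\section{Preliminaries}

Fix a prime $\mathfrak p$ of $\overline{\mathbf Q}$ above $2$, with residue field $\F=\overline{\F}_2$. Unless stated otherwise, series have coefficients in $\F$. The reductions of the discriminant and of the modular invariant are
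\[
\D=\sum_{s\geq1,\ s\text{ odd}}q^{s^2},\qquad j=1/\D .
\]

\subsection{The series $\theta$ and $f$}

Let $e$ be $1$ or $3$, and put
\[
\theta=\sum_{s\geq1,\ (s,2e)=1}q^{s^2/e},\qquad f=\frac1\theta=\sum_n c(n)q^{n/e}.
\]
For $e=3$, the pentagonal number theorem shows that $\theta$ is the reduction of $\eta^8$, and $c(24n-1)$ is the class of $p(n)$ modulo $2$. For $e=1$ we have $f=j$. In both cases $\theta^e=\D$, $c(-1)=1$, and $c(n)=0$ unless $n\geq-1$ and $n\equiv-1\pmod{8e}$. We treat the two cases together, and write, for $\eps\in\F_2$,
\[
A_\eps(\ell,H)=\#\{1\leq u\leq H:\ \ell u\equiv-1\ (\mathrm{mod}\ 8e),\ c(\ell u)=\eps\}.
\]

\subsection{The operators $\partial$ and $C$}\label{secC}

Let $\Omega$ be the union of the fields $\F((q^{1/n}))$, $n$ odd. An exponent is called even or odd according to its numerator. The derivation $\partial=q\,d/dq$ keeps the terms of odd exponent. Put
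\[
C\Bigl(\sum a_\nu q^\nu\Bigr)=\sum a_{2\nu}^{1/2}q^\nu,\qquad\text{so that}\qquad h=\partial h+(Ch)^2 .
\]
If $Q=2^i$, we write $C_Q$ for $C^i$.

Let $K\subset\Omega$ be a finite separable extension of $\F(j)$. Since $\partial j=j$, the operator $\partial$ is $j\,d/dj$ on $K$, and its kernel there is $K^2$. Hence $K$ is stable under $\partial$ and $C$, and both operators commute with all $\F(j)$-embeddings $K\to\Omega$. Put
\[
\omega=dj/j=dq/q .
\]
Then $h\omega=dh+(Ch)^2\omega$, so $(Ch)\omega$ is the image of $h\omega$ under the Cartier operator. In particular, $(Ch)\omega$ is regular at each place where $h\omega$ is regular.

\subsection{The fields $K_N$}\label{secK}

For $h\in\Omega$ and odd $\alpha,\delta>0$, we write $h((\alpha z+\beta)/\delta)$ for the series obtained by replacing $q^\nu$ by $\exp(2\pi i\nu\beta/\delta)q^{\alpha\nu/\delta}$, the root of unity being reduced modulo $\mathfrak p$. For $N$ odd, put $K_N=\F(j(z),j(z/N))$. The places above $j=\infty$ are the \emph{cusps}, those above $j=0$ are \emph{supersingular}, and the others are \emph{ordinary}. We use two classical consequences of the good reduction of $X_0(N)$ at $2$ (cf.\ \cite{Ig,DR,Ka}).

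\begin{itemize}
\item[(a)] $K_N$ is the function field of $X_0(N)$ over $\F$, and contains $K_M$ for $M\mid N$. It is separable over $K_1=\F(j)$ and unramified at the ordinary places. Its $K_1$-embeddings in $\Omega$ are the maps
\[
\sigma_{\alpha,\beta,\delta}:\ j(z/N)\mapsto j\Bigl(\frac{\alpha z+\beta}\delta\Bigr),\qquad\alpha\delta=N,\quad\beta\bmod\delta,\quad(\alpha,\beta,\delta)=1 .
\]
In particular, $\sigma_{1,\beta,N}$ is the substitution $z\mapsto z+\beta$.

\item[(b)] Consider a modular form of weight $0$ or $2$ for $\Gamma^0(N)$, holomorphic in the upper half-plane and meromorphic at the cusps, with $\mathfrak p$-integral coefficients. Its reduction $h$ lies in $K_N$. In weight $0$ the function $h$, and in weight $2$ the differential $h\omega$, has no pole outside the cusps. If the form is holomorphic at the cusps, so is the function $h$.
\end{itemize}

By (a), $\omega$ has neither zero nor pole at an ordinary place.

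\begin{lem}\label{ss}
Suppose that $N$ is divisible by a prime $d\equiv11\pmod{12}$. At each supersingular place of $K_N$, the function $j$ vanishes to order $12$ and $\omega$ vanishes to order $2$.
\end{lem}

\begin{proof}
An automorphism $\neq\pm1$ of the supersingular curve has order $3$, $4$ or $6$. Its characteristic polynomial is irreducible modulo $d$, so it fixes no subgroup of order $d$. The completed local ring of $X_0(N)$ is therefore the ring $\F[[t]]$ of the universal deformation $y^2+txy+y=x^3$. There $j=t^{12}/(1+t^3)$ and $\omega=t^2dt/(1+t^3)$.
\end{proof}

Let $N\equiv1\pmod e$. The function $(\eta(z/N)/\eta(z))^{24/e}$ and its inverse are invariant under $\Gamma^0(N)$ and have integral coefficients. By (b),
\[
w_N=\theta(z/N)/\theta(z)
\]
lies in $K_N$ and has neither zero nor pole outside the cusps. Since $w_N^e=j(z)/j(z/N)$, we have
\begin{equation}\label{conj}
\sigma_{\alpha,\beta,\delta}(w_N)=\xi\,\theta\Bigl(\frac{\alpha z+\beta}\delta\Bigr)\Big/\theta(z)\qquad\text{with }\xi^e=1 .
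\end{equation}

\subsection{The series $F_k=T_k|f$}

For $k$ squarefree, $k\equiv1\pmod{24}$, put
\begin{equation}\label{Fk}
F_k=\sum_uF_k(u)q^{u/e},\qquad F_k(u)=\sum_{\alpha\mid(k,u)}c(ku/\alpha^2).
\end{equation}
We have $F_k(u)=0$ unless $u\equiv-1\pmod{8e}$. The only term with $u\leq0$ is $q^{-k/e}$.

\begin{lem}\label{poly}
The product $\theta F_k$ is a polynomial in $j$.
\end{lem}

\begin{proof}
Let $k=\alpha\delta$. The embedding $\sigma_{\alpha,0,\delta}$ of $K_k$ is defined over $\F_2$, so it satisfies \eqref{conj} with $\xi=1$. The other $\sigma_{\alpha,\beta,\delta}$ are obtained from it by the substitutions $z\mapsto z+e\beta$, which fix $\theta(z)$. Hence
\[
\tr_{K_k/K_1}(1/w_k)=\theta\sum_{\alpha\delta=k}\ \sum_{\delta\mid n}c(n)q^{\alpha n/(e\delta)}=\theta F_k .
\]
This trace has no pole outside $j=\infty$.
\end{proof}

{\small\noindent[For $k$ prime and $e=3$, $F_k$ is the Faber polynomial used in \cite{Wa}.]}

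\subsection{An Eisenstein series}\label{secg}

Let $d\equiv11\pmod{24}$ be a prime. Let $\psi$ be the Legendre symbol modulo $d$, and $\chi$ a character modulo $d$ of order $(d-1)/2$. This order is odd, so the reduction of $\chi$ modulo $\mathfrak p$ has kernel $\{\pm1\}$. The series
\[
\sum_{m,n\geq1}\chi(m)\,(\chi^{-1}\psi)(n)\,q^{mn}
\]
is a modular form of weight $1$ and character $\psi$ on $\Gamma_0(d^2)$ (cf.\ \cite[\S4.8]{DS}). Let $g=\sum g(n)q^n$ be its reduction, and put
\[
G=g(z/d^2)^2=\sum_{n\geq1}g(n)^2q^{2n/d^2}.
\]
By (b) and Lemma \ref{ss}, $G$ lies in $K_{d^2}$, and its poles are supersingular and of order $\leq2$.

The function $g(n)$ is multiplicative and vanishes when $d\mid n$. If $t\neq d$ is prime and $x=\chi(t)^2$, then $g(t^\nu)=\chi(t)^{-\nu}(1+x+\dots+x^\nu)$. Hence
\begin{equation}\label{gzero}
g(t^\nu)=0\quad\Longrightarrow\quad x^{\nu+1}=1\quad\Longrightarrow\quad d\mid t^{2\nu+2}-1 .
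\end{equation}

\section{The exponents of a polynomial in $\D$: a quadratic tower}\label{sectower}

Let $P\geq4$ be a power of $2$. For $r$ odd, put
\[
\D_{r,P}=\sum_{s\in\Z,\ s\equiv r\ (\mathrm{mod}\ P)}q^{s^2}.
\]
This is the part of $\D$ whose exponents are $\equiv r^2\pmod{2P}$. It depends only on the class of $r$ in the group $\Gamma_P=(\Z/P\Z)^\times/\{\pm1\}$, which has order $P/4$ and is generated by $3$. Let $E_P\subset\F((q))$ be the field generated over $\F$ by the $\D_{r,P}$; thus $E_4=\F(\D)$.

For $h$ algebraic over $\F(\D)$, let $\deg h$ be the maximum of $-v(h)$ over the valuations $v$ with $v(\D)=-1$. On $\F[\D]$ this is the usual degree.

\begin{lem}\label{tower}
The extension $E_P/\F(\D)$ is Galois, and its group permutes the $\D_{r,P}$ transitively. Each $\D_{r,P}$ is integral over $\F[\D]$, and $\deg\D_{r,P}\leq(P^2-4)/12$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{quad}
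\D_{r,2P}+\D_{r+P,2P}=\D_{r,P},\qquad\D_{r,2P}\,\D_{r+P,2P}=\D^{P^2/2}\,\D_{r+P/2,P}^2 .
\end{equation}
For the second formula, write the two summation variables as $x+y$ and $x-y$. The exponent becomes $2x^2+2y^2$, with $y\equiv\pm P/2$ and $x\equiv r\mp P/2\pmod{2P}$. For either sign, the sum over $y$ is $\D^{P^2/2}$.

So $\D_{r,2P}$ and $\D_{r+P,2P}$ are the roots of a monic separable quadratic over $E_P$. Integrality and the degree bound follow by induction, since $P^2/4+(P^2-4)/12=(4P^2-4)/12$. The same induction shows that an $\F(\D)$-embedding of $E_P$ sends each pair $\{\D_{r,P},\D_{r+P/2,P}\}$ onto a pair of the same kind. Hence $E_P/\F(\D)$ is Galois and its group permutes the $\D_{r,P}$.

Let $\varphi:\Gamma_P\to\F_2$ be the characteristic function of an orbit. Then $\Theta=\sum_{s\geq1,\ s\text{ odd}}\varphi(s)q^{s^2}$ is a polynomial in $\D$. As $T_3$ preserves $\F[\D]$ (cf.\ \cite[\S2.2]{Ni}), there is a polynomial $h$ such that
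\[
h(\D)=T_3|\Theta=\sum_{s\geq1,\ s\text{ odd}}\bigl(\varphi(s)+\varphi(3s)\bigr)q^{3s^2}.
\]
The element $h(\D(z/3))$ of $K_3$ is fixed by $z\mapsto z+1$. Three of its four conjugates are thus equal, hence all four are, and $h(\D(z/3))=h(\D(3z))$. Comparing orders of vanishing gives $h=0$. So $\varphi(3s)=\varphi(s)$, and the orbit is all of $\Gamma_P$.
\end{proof}

\begin{theorem}\label{support}
Let $\Psi\in\F[\D]$ be nonzero, of degree $\leq m$, with all its $q$-exponents $\equiv1\pmod8$. For every $r\in\Gamma_P$, the series $\Psi$ has an exponent $\equiv r^2\pmod{2P}$. If $\nu_r$ is the least one, then
\[
\sum_{r\in\Gamma_P}\nu_r\leq\frac P4\,(m+4P^2).
\]
\end{theorem}

\begin{proof}
Write $\Psi=\sum_{r\in\Gamma_P}\Psi_r$, where $\Psi_r$ collects the exponents $\equiv r^2\pmod{2P}$. For $h=\sum a_nq^n\in\F[[q]]$, put $h^{(i)}=\sum\binom nia_nq^n$. This is the coefficient of $x^i$ in $h(q(1+x))$.

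If $M$ is a power of $2$, the functions $n\mapsto\binom ni\bmod2$, $0\leq i<M$, form a basis of the functions on $\Z/M\Z$. So, for $1\leq i<2P$, the series $\D^{(i)}$ is a sum of series $\D_{r,P'}$ with $P'\leq P$ and $P'\leq\max(4,i)$. By Lemma \ref{tower}, it lies in $E_P$, is integral, and has degree $\leq i^2$. Now $\Psi^{(i)}$ is a linear combination of products $\D^{(i_1)}\cdots\D^{(i_n)}$ with $n\leq m$ and $i_1+\dots+i_n=i$, so $\deg\Psi^{(i)}\leq m+i^2$. Each $\Psi_r$ is a sum of series $\Psi^{(i)}$ with $i<2P$. It therefore lies in $E_P$, is integral, and has degree $\leq m+4P^2$.

The quotient $\Psi_r/\D_{r,P}$ is a series in $q^{2P}$. Since $E_P$ is stable under $C$, we can write $\Psi_r=\D_{r,P}\,x_r^{2P}$ with $x_r\in E_P$. Let $\sigma$ be in the Galois group, and write $\sigma\D_{r,P}=\D_{\sigma r,P}$. Then
\[
\Psi=\sigma\Psi=\sum_r\D_{\sigma r,P}\,(\sigma x_r)^{2P}.
\]
Sorting the exponents modulo $2P$ gives $\sigma\Psi_r=\Psi_{\sigma r}$. By transitivity, no $\Psi_r$ is zero. Their product is then a nonzero polynomial in $\D$ of degree $\leq\frac P4(m+4P^2)$. Its order of vanishing $\sum\nu_r$ cannot exceed its degree.
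\end{proof}

{\small\noindent[The tower $(E_P)$ is an explicit substitute for the Igusa tower in characteristic $2$. Taking the product of the conjugates is the device used by Sturm \cite{St}.]}

\section{The operator $C_Q$ in level $d^2$}\label{secZ}

Let $d\geq59$ be a prime, $d\equiv11\pmod{24}$, and put $N=d^2$. Let $Q\geq8$ be a power of $2$. Let $k$ and $k'$ be distinct squarefree positive integers $\equiv1\pmod{24}$, and put
\[
F=F_k+F_{k'}=\sum_uF(u)q^{u/e}.
\]
We make two assumptions.
\begin{itemize}
\item[(H1)] There is exactly one pair $(s,\kappa)$, with $s\geq1$ and $\kappa\in\{k,k'\}$, such that $s^2\equiv N\kappa\pmod Q$ and $s^2\leq N(\kappa+eQ)$. It has the form $(s_0,k)$.
\item[(H2)] $s_0$ is prime to $2ed$, and $\mu=(Nk-s_0^2)/(2eQ)$ is a positive integer with $g(\mu)\neq0$.
\end{itemize}

\begin{prop}\label{key}
Under {\rm(H1)} and {\rm(H2)}, there are at least $d/768$ pairs $(s,u)$ of positive integers such that
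\[
F(u)=1,\qquad d\nmid s,\qquad Q\mid s^2+Nu,\qquad s^2+Nu<eQN .
\]
\end{prop}

The proof occupies the rest of this section.

\subsection{The functions $Z$ and $Y$}

By Lemma \ref{poly}, $\theta(z/N)F=w_N\cdot\theta F$ lies in $K_N$ and has no pole outside the cusps. Put
\[
Z=C_Q\bigl(\theta(z/N)F\bigr)=\sum_nZ(n)q^{n/N},\qquad Y=\partial Z=\sum_nY(n)q^{n/N}.
\]
Both lie in $K_N$. The coefficient $Z(n)$ is the parity of the number of solutions of
\begin{equation}\label{cell}
eQn=s^2+Nu,\qquad s\geq1,\quad(s,2e)=1,\quad F(u)=1 ,
\end{equation}
and $Y(n)=nZ(n)$.

\begin{lem}\label{poles}
{\rm(i)} $Z$ and $Y$ are regular at the ordinary places. At the supersingular places they have poles of order at most $2$ and $5$ respectively.

{\rm(ii)} The only term of $Z$ with exponent $\leq0$ is $q^{-2\mu/N}$. If $\alpha>1$, all the exponents of $\sigma_{\alpha,\beta,\delta}Z$ are positive.

{\rm(iii)} For every $K_1$-embedding $\sigma$, the exponents of $\sigma Y$ have the form $n/N$ with $n\geq1$.
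\end{lem}

\begin{proof}
(i) By Lemma \ref{ss} and \S\ref{secC}, the differential $Z\omega$ is regular outside the cusps. Lemma \ref{ss} then gives the assertion for $Z$, and for $Y=dZ/\omega$.

(ii) Let $\sigma=\sigma_{\alpha,\beta,\delta}$. By \eqref{conj}, $\sigma Z=C_Q\bigl(\xi\theta((\alpha z+\beta)/\delta)F\bigr)$. The exponents of $\theta((\alpha z+\beta)/\delta)$ are the numbers $s^2/(eN)$ with $\alpha\mid s$ and $(s,2e)=1$. So each exponent of $\sigma Z$ has the form $n/N$, where \eqref{cell} has a solution with $\alpha\mid s$. If $n\leq0$, then $u$ is $-k$ or $-k'$, and (H1) forces $s=s_0$, $u=-k$ and $n=-2\mu$. Since $d\nmid s_0$, this also forces $\alpha=1$.

(iii) This follows from (ii) and its proof, because $\partial$ removes the even exponent $-2\mu/N$.
\end{proof}

\subsection{Non-vanishing of $Y$}

\begin{lem}\label{nonzero}
There is an integer $n$ prime to $d$ such that $Y(n)\neq0$.
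\end{lem}

\begin{proof}
The extension $K_N/K_d$ has degree $d$, and its embeddings are the substitutions $z\mapsto z+d\beta$. Suppose the lemma is false. Then they all fix $Y$, so $Y\in K_d$. Moreover $\tr_{K_N/K_d}G=0$, since $g(n)=0$ for $d\mid n$. Put
\[
W=\tr_{K_N/K_d}(ZG).
\]
As $\partial G=0$, we get $\partial W=Y\tr_{K_N/K_d}G=0$. Hence $W=V^2$ with $V\in K_d$.

By Lemma \ref{ss}, $K_N/K_d$ is unramified at the supersingular places. There $W$ has poles of order $\leq4$, so $V$ has poles of order $\leq2$. Therefore $V\omega$ has no pole outside the cusps, and the sum of its residues at the cusps is zero. This sum is the constant term of the $q$-expansion of $\tr_{K_d/K_1}V$. Squaring, we find that
\[
\tr_{K_N/K_1}(ZG)=\sum_\sigma\sigma Z\cdot\sigma G
\]
has constant term zero.

No $\sigma G$ has a negative exponent. By Lemma \ref{poles}(ii), the embeddings with $\alpha>1$ contribute nothing to the constant term, and each of the $N$ embeddings with $\alpha=1$ contributes $g(\mu)^2$. As $N$ is odd, $g(\mu)=0$, contrary to (H2).
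\end{proof}

{\small\noindent[This is the usual obstruction, by Serre duality, to the existence of a function with prescribed polar part. The auxiliary level is needed: in level $1$, $C_Q(\theta F)$ is a polynomial in $j$, and its derivative vanishes if its polar part has only even exponents.]}

\subsection{Return to level $1$}

Let $R$ be the power of $2$ such that $8N<R\leq32N$ and $RQ$ is not a square. Put
\[
\Psi=\tr_{K_N/K_1}\bigl(\D(z/N)\,Y^R\bigr).
\]
The function $\D(z/N)=w_N^e\D$ has poles only at the supersingular places, where they have order $12$. By Lemmas \ref{ss} and \ref{poles}, $\Psi$ is a polynomial in $\D$, and
\begin{equation}\label{degPsi}
\deg\Psi\leq1+5R/12 .
\end{equation}
Put $\zeta_\delta=\exp(2\pi i/\delta)\bmod\mathfrak p$. The image of $\D(z/N)$ under $\sigma_{\alpha,\beta,\delta}$ is the sum of the terms $\zeta_\delta^{\beta(s/\alpha)^2}q^{s^2/N}$ over the odd multiples $s\geq1$ of $\alpha$. Hence
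\begin{equation}\label{expPsi}
\Psi=\sum_{s\geq1,\ s\text{ odd}}\ \sum_{n\geq1}b(s,n)\,q^{(s^2+Rn)/N},
\end{equation}
where the coefficients are defined by
\[
\sum_{n\geq1}b(s,n)q^{Rn/N}=\sum_{\sigma_{\alpha,\beta,\delta},\ \alpha\mid s}\zeta_\delta^{\beta(s/\alpha)^2}\,(\sigma_{\alpha,\beta,\delta}Y)^R .
\]
They depend only on $n$ and on $\pm s$ modulo $N$. If $d\nmid s$, only $\alpha=1$ occurs, and the sum over $\beta$ gives
\begin{equation}\label{bsn}
b(s,n)=\begin{cases}Y(n)&\text{if }N\mid s^2+Rn,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{Psi}
The series $\Psi$ is nonzero, and its exponents are $\equiv1\pmod8$.
\end{lem}

\begin{proof}
The exponents are integers of the form $(s^2+Rn)/N$ with $s$ odd, which gives the second assertion.

Take $n$ as in Lemma \ref{nonzero}. By \eqref{cell}, $eQn$ is a nonzero square modulo $d$. Since $d\equiv11\pmod{24}$, the number $e$ is a square modulo $d$, while $-1$ and $RQ$ are not. So $-Rn$ is a square modulo $d$, hence modulo $N$. By \eqref{bsn}, the $b(s,n)$ are not all zero.

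Choose $(s_1,n_1)$ with $s_1$ odd and $b(s_1,n_1)\neq0$, taking first $n_1$ and then $s_1$ minimal. Then $s_1\leq N$. Suppose that a nonzero term $(s,n)$ of \eqref{expPsi} has the same exponent. We have $n\geq n_1$, so $s\leq s_1$. Also $s^2\equiv s_1^2\pmod R$, so $s\equiv\pm s_1\pmod{R/2}$. As $2N<R/2$, this gives $s=s_1$ and $n=n_1$. The term $(s_1,n_1)$ is therefore not cancelled.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $P$ be the power of $2$ with $d/8<P\leq d/4$. By \eqref{degPsi},
\[
\deg\Psi+4P^2\leq1+\frac{5R}{12}+\frac R{32}\leq\frac R2 .
\]
By Lemma \ref{Psi} and Theorem \ref{support}, at least half of the $P/4$ numbers $\nu_r$ are $\leq R$. So $\Psi$ has more than $d/64$ exponents $\nu\leq R$.

Each of them comes from a pair $(s,n)$ with $s^2+Rn=N\nu$ and $b(s,n)\neq0$. We have $n<N$ and $s<\sqrt{NR}<6N$. If $d$ divided $s$, then $N$ would divide $n$, which is impossible. Hence $d\nmid s$ and $d\nmid n$, and \eqref{bsn} gives $Y(n)=Z(n)=1$. For a given $n$, the congruence $s^2\equiv-Rn\pmod N$ leaves at most $12$ values of $s$. We thus obtain at least $d/768$ integers $n$, prime to $d$, with $0<n<N$ and $Z(n)=1$.

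For each of these $n$, equation \eqref{cell} has a solution $(s,u)$, and $d\nmid s$ because $d\nmid n$. If $u$ were $-k$ or $-k'$, then (H1) would give $n=-2\mu<0$. So $u\geq1$. Different values of $n$ give different pairs $(s,u)$.
\end{proof}

\section{Estimation of $A_\eps(\ell,H)$}

\subsection{Choice of the primes $d$}\label{secchoice}

In this subsection $Q$ is a power of $2$, and $B$, $D$ are real numbers such that
\begin{equation}\label{param}
Q=48D\sqrt B,\qquad D\geq59,\qquad D^4\leq Q\leq B/12 .
\end{equation}
Let $\mathcal K$ be the set of integers $k\equiv1\pmod{24}$ in $(B,2B]$. For $k\in\mathcal K$, choose $\lambda_k\in(0,Q)$ with $\lambda_k^2\equiv k\pmod{2Q}$. Each value of $\lambda_k$ is taken at most $B/Q$ times. For $d$ odd, let $s(d,k)\in(0,Q)$ be the residue of $d\lambda_k$ modulo $Q$. It is odd, and $s(d,k)^2\equiv d^2k\pmod{2Q}$. We call the pair $(d,k)$
\begin{itemize}
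\item \emph{free} if the distance from $s(d,k)$ to $\frac Q2\Z$ exceeds $Q/16$;
\item \emph{polar} if $s(d,k)<Q/48$ and $3\nmid s(d,k)$.
\end{itemize}

\begin{lem}\label{variance}
Let $\cD$ be a nonempty set of primes in $(D,2D]$. For all $k\in\mathcal K$, with $O(B/|\cD|)$ exceptions, the pair $(d,k)$ is free for at least $|\cD|/2$ primes $d\in\cD$ and polar for at least $|\cD|/100$ of them.
\end{lem}

\begin{proof}
We treat either one of the two conditions. It depends only on $d$ and on $\lambda=\lambda_k$ modulo $Q$. Let $\lambda$ run through the integers of $(0,3Q)$ in a fixed odd class modulo $6$, and put $x=\lambda/Q$. The residue of $d\lambda$ modulo $Q$ is $Q\{dx\}=d\lambda-Q\lfloor dx\rfloor$. So the condition reads $\varphi_d(dx)=1$, where $\varphi_d$ is the characteristic function of a union of $O(1)$ intervals of $\mathbf R/3\Z$. The mean value $\rho$ of $\varphi_d$ is $3/4$ in the first case and $1/72$ in the second.

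The $n$-th Fourier coefficient of $\varphi_d$ is $O(1/|n|)$. Hence, for distinct primes $d$ and $d'$, the function
\[
(\varphi_d(dx)-\rho)(\varphi_{d'}(d'x)-\rho)
\]
has mean $O(D^{-2})$ on $[0,3]$. Its total variation is $O(D)$, so its mean over our $Q/2$ equally spaced points is $O(D^{-2}+D/Q)=O(1/D)$. The mean square of $\sum_{d\in\cD}(\varphi_d(dx)-\rho)$ is therefore $O(|\cD|)$. By Chebyshev's inequality, only $O(Q/|\cD|)$ values of $\lambda$ are exceptional.
\end{proof}

Let $d\in(D,2D]$ be a prime $\equiv11\pmod{24}$, and let $(d,k)$ be polar. Put $s=s(d,k)$. Since $s<D\sqrt B<d\sqrt k$, the number
\[
\mu=\frac{d^2k-s^2}{2eQ}
\]
is an integer with $1\leq\mu\leq Q$. We call the polar pair \emph{good} if $d\nmid s$ and $g(\mu)\neq0$, where $g$ is the series attached to $d$ in \S\ref{secg}. Otherwise we call it \emph{bad}.

\begin{lem}\label{bad}
The number of bad pairs is $O(B\log B/\log D)$.
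\end{lem}

\begin{proof}
For a given $d$, there are at most $Q/D$ multiples $s$ of $d$ in $(0,Q)$, and each determines $\lambda_k$. Summing over $d$, we find $O(B/\log D)$ pairs with $d\mid s$.

Suppose that $d\nmid s$ and $g(\mu)=0$. Then $d\nmid\mu$, and by \eqref{gzero} there is a prime power $t^\nu$ dividing $\mu$ such that $d\mid t^{2\nu+2}-1$. The number of possible $(d,\mu)$ is at most
\[
\sum_{t^\nu\leq Q}\frac Q{t^\nu}\cdot\frac{(2\nu+2)\log t}{\log D}\ll\frac{Q\log Q}{\log D}.
\]
For each of them, the congruence $s^2\equiv-2eQ\mu\pmod{d^2}$ leaves $O(Q/D^2)$ values of $s$. The triple $(d,\mu,s)$ determines $k$, and $Q^2/D^2\ll B$.
\end{proof}

\begin{lem}\label{hyp}
Let $k,k'\in\mathcal K$ be squarefree. If $(d,k)$ is good and $(d,k')$ is free, then $k\neq k'$, and {\rm(H1)} and {\rm(H2)} hold with $s_0=s(d,k)$.
\end{lem}

\begin{proof}
A polar pair is not free, so $k\neq k'$. Condition (H2) is the definition of a good pair. A pair $(s,\kappa)$ as in (H1) satisfies $s\equiv\pm s(d,\kappa)\pmod{Q/2}$ and
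\[
s^2\leq4D^2(2B+3Q)\leq9D^2B=(Q/16)^2 .
\]
This is impossible for $\kappa=k'$. For $\kappa=k$ it forces $s=s_0$, and $(s_0,k)$ is indeed such a pair.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
There are absolute constants $c_0,c_1>0$ with the following property. Let $e\in\{1,3\}$, $L\geq3$ and $L^{1/2}\leq H\leq L^{2/3}$. Then
\[
\min\bigl(A_0(\ell,H),A_1(\ell,H)\bigr)\geq c_0\,\frac{H^2}{L\log L}
\]
for all primes $\ell\in(L,2L]$, with at most $c_1L^{3/2}H^{-1}\log L$ exceptions.
\end{theorem}

\begin{proof}
Fix $\eps\in\F_2$ and $a\in\{1,5,7,11,13,17,19,23\}$. Let $\cE$ be the set of primes $\ell\equiv a\pmod{24}$ in $(L,2L]$ such that $A_\eps(\ell,H)<c_0H^2/(L\log L)$. Let $Q$ be the power of $2$ with $H/138<Q\leq H/69$, and put
\[
B=aL,\qquad D=\frac Q{48\sqrt B}\asymp\frac H{\sqrt L}.
\]
We must show that $|\cE|\ll L\log L/D$. This is trivial for bounded $D$, so we assume that $D$, and hence $L$, is large. Then \eqref{param} holds; the inequality $D^4\leq Q$ comes from $Q^3\leq L^2$. Let $\cD$ be the set of primes $\equiv11\pmod{24}$ in $(D,2D]$, so that $|\cD|\asymp D/\log D$.

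For $\ell\in\cE$, the integer $a\ell$ is squarefree and lies in $\mathcal K$. Suppose that $|\cE|$ exceeds a large multiple of $L\log L/D$. By Lemma \ref{variance}, there is $\ell'\in\cE$ such that $(d,a\ell')$ is free for all $d$ in a subset $\cD'\subset\cD$ with $|\cD'|\geq|\cD|/2$. Apply Lemma \ref{variance} again, now to $\cD'$. By Lemma \ref{bad}, only $O(L\log L/D)$ integers $k$ belong to more than $|\cD'|/200$ bad pairs. So there is $\ell\in\cE$ such that $(d,a\ell)$ is good for at least $|\cD'|/200$ primes $d\in\cD'$.

Put $F=F_{a\ell}+F_{a\ell'}$. By Lemma \ref{hyp} and Proposition \ref{key}, there are $\gg D^2/\log D$ triples $(d,s,u)$ of positive integers with
\[
d\in\cD,\qquad d\nmid s,\qquad F(u)=1,\qquad s^2\equiv-d^2u\pmod Q,\qquad u<3Q,\qquad s/d<2\sqrt Q .
\]

We claim that a given $u$ occurs in at most $33$ triples. As $u\equiv-1\pmod8$, we can fix an odd $r$ with $r^2\equiv-u\pmod Q$. In each triple, choose the sign so that $\pm s\equiv dr\pmod{Q/2}$. The fractions $\pm s/d$ are reduced, hence distinct. The difference of two of them is a multiple of $Q/(2dd')$, so it is at least $Q/(8D^2)$ in absolute value. They all lie in an interval of length $4\sqrt Q$, so there are at most $1+32D^2/\sqrt Q\leq33$ of them.

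Thus $F(u)=1$ for $\gg D^2/\log D$ integers $u\in[1,3Q)$. Since $3Q<L$, formula \eqref{Fk} shows that for each of them $c(\ell v)\neq c(\ell'v)$ for an integer $v$ equal to $au$ or to $u/a$. We have $v\leq69Q\leq H$, and each $v$ comes from at most two values of $u$. For such a $v$ we have $\ell v\equiv\ell'v\equiv-1\pmod{8e}$, and one of $c(\ell v)$, $c(\ell'v)$ equals $\eps$. Therefore
\[
A_\eps(\ell,H)+A_\eps(\ell',H)\gg\frac{D^2}{\log D}\gg\frac{H^2}{L\log L},
\]
with absolute implied constants. If $c_0$ is small enough, this contradicts $\ell,\ell'\in\cE$.
\end{proof}

{\small\noindent[The method stops at $H=\sqrt L$. When $Q$ is much smaller than $\sqrt{Nk}$, the function $Z$ has many polar terms, with exponents of both parities, and $Y$ is no longer regular at the cusps.]}

\subsection{Consequences for $p(n)$}

We now take $e=3$.

\begin{coro}
{\rm(i)} For all primes $\ell$ outside a set of relative density $0$, the function $p(n)$ takes both parities on the integers
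\[
n\leq\ell^{3/2}(\log\ell)^3,\qquad24n\equiv1\pmod\ell .
\]

{\rm(ii)} Let $0<\gamma\leq1/6$. The number of primes $\ell\leq X$ for which one parity is missing among the $n\leq\ell^{3/2+\gamma}$ with $24n\equiv1\pmod\ell$ is $O(X^{1-\gamma}\log X)$.
\end{coro}

\begin{proof}
In \eqref{prog} we have $n\leq\ell u$. Apply Theorem \ref{main} on dyadic intervals. For (i), take $H=L^{1/2}(\log L)^3$ with $L$ large; there are $O(L/(\log L)^2)$ exceptions. For (ii), take $H=L^{1/2+\gamma}$.
\end{proof}

\begin{coro}
Let $3/5\leq\gamma<2/3$ and $\eps\in\{0,1\}$. For $X$ large, there are
\[
\gg X^{2-2\gamma}/(\log X)^2
\]
integers $n\leq X$ such that $p(n)\equiv\eps\pmod2$ and $24n-1$ has a prime factor greater than $X^\gamma$.
\end{coro}

\begin{proof}
Take $L=X^\gamma$ and $H=X^{1-\gamma}$ in Theorem \ref{main}. There are $o(L/\log L)$ exceptional primes, so we obtain $\gg H^2/(\log L)^2$ pairs $(\ell,u)$. Since $u<\ell$, they give distinct integers $n=(\ell u+1)/24\leq X$.
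\end{proof}

For $\gamma<5/8$, this count exceeds the lower bound of \cite{Wa}, in spite of the condition on $24n-1$.

\end{document}
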